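# On parametric verification of asynchronous, shared-memory systems of higher order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortin, Muscholl and Walukiewicz studied systems in which one pushdown leader and arbitrarily many pushdown contributors share a register. They proved that checking regular properties closed under repetition of contributor actions is NEXPTIME-complete. We classify this problem over the whole hierarchy of higher-order pushdown systems. For a leader of order $k\ge1$ and contributors of order $\ell$, it is $k$-EXPTIME-complete if $\ell=0$, NEXPTIME-complete if $k=\ell=1$, and undecidable otherwise. Here the number of registers is part of the input, and runs may be required to be weakly or strongly fair. If the leader is an unrestricted recursion scheme, the problem is undecidable for a fixed two-state contributor. As a consequence, model-checking recursion schemes against B-automata is undecidable, which answers a question of Barozzini, Clemente, Colcombet and Parys.

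## 1 Introduction

Two recursive threads with a shared variable are enough to make verification undecidable. One way around this is to leave the number of threads unspecified. In the model of Hague [Hag11], a leader runs together with arbitrarily many anonymous contributors. They communicate by reading and writing a register, without locks. Since any contributor may have copies that imitate him, the leader cannot rely on a private conversation with one of them.

For pushdown processes this model is well understood. Reachability is PSPACE-complete [EGM16]. Liveness is decidable [DEGM17], and PSPACE-complete as well [FMW16]. The most general result is the main theorem of Fortin, Muscholl and Walukiewicz [FMW16]: it is NEXPTIME-complete to decide whether some maximal trace has a given regular property closed under repetition of contributor actions.

Reachability remains decidable far beyond pushdowns. By [LMW15] and [CPSW16], the leader and the contributors can be arbitrary higher-order recursion schemes. We determine how far the theorem of [FMW16] extends in the same direction.

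Our first result is that its NEXPTIME bound holds under weak and strong process fairness, and when the number of registers is part of the input. The result of [FMW16] concerns a fixed number of registers and no fairness.

As a second result, we show that with finite-state contributors the leader can be a pushdown system of any order $k$, and that the problem is then $k$-EXPTIME-complete. The earlier algorithms look for ultimately periodic runs, and a leader of order 2 may have none. We replace periodicity by a boundedness condition that says exactly when finitely many contributors can sustain an infinite run.

Finally, we show that all other combinations of orders are undecidable. So is the case of finite-state contributors with a leader given by an unrestricted recursion scheme, or equivalently by a collapsible pushdown system.

*Related work.* Imitating a contributor, and distributing his run over several simpler ones, are ideas from [EGM16, DEGM17]. Our covers are a reformulation of them. Chini, Meyer and Saivasan [CMS19] give the fine-grained complexity of liveness for finite-state processes. For the different model of asynchronous programs with a task buffer, liveness is known to become undecidable at order 2 [MTZ22].

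Games with boundedness conditions were studied on pushdown graphs in [CF13]. Barozzini, Clemente, Colcombet and Parys [BCCP22] proved that model-checking *safe* recursion schemes against alternating B-automata is decidable, and asked whether safety can be dropped. Their theorem implies the decidability part of our Theorem 5. We need a time bound, and obtain it by a direct proof. It combines Walukiewicz's reduction for pushdown games [Wal01], the choice of worst histories familiar from cost games [CL10], and the correspondence of Colcombet and Fijalkow between parity automata and cost automata [CF16].

*Outline of the paper.* Section 2 defines the model and Section 3 states the results. Section 4 contains the undecidability proofs. Section 5 solves a boundedness problem for a single process, and Section 6 reduces the decidable cases to it.

## 2 Preliminaries

### 2.1 Standard definitions

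Words are finite or infinite. We write $\mathrm{Inf}(w)$ for the set of letters occurring infinitely often in $w$, and $w|_\Sigma$ for the projection on $\Sigma$. An *embedding* of $u$ into $w$ is a strictly increasing, letter-preserving map between their positions. It *hits* the positions in its image. If an embedding exists, $u$ is a *subword* of $w$. Our Büchi automata also accept finite words, by final states. We put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$.

A *0-stack* is a symbol of a finite alphabet, and a *$k$-stack* is a nonempty sequence of $(k-1)$-stacks. The operations on $k$-stacks are rewriting the top symbol and, for $1\le j\le k$, the operations $\mathrm{push}_j$ and $\mathrm{pop}_j$. These duplicate and remove the topmost $(j-1)$-stack, respectively. A pop that would leave an empty stack is undefined.

A *pushdown system of order $k$* has finitely many control states and rules $(q,\gamma)\xrightarrow{a}(q',op)$. Here $\gamma$ is the top symbol, and $op$ is either one pop or a sequence of rewrites and pushes. Order 0 gives finite-state systems, and order 1 gives ordinary pushdown systems. A *trace* is the sequence of labels of a run from the initial configuration.

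The *head* of a configuration consists of its control state and top symbol. Using bottom markers, we assume that leaders and contributors never attempt an undefined pop. So the head determines which rules are available.

### 2.2 $(\mathcal C,\mathcal D)$-systems

A *$(\mathcal C,\mathcal D)$-system* has finitely many registers over a finite set of values, with given initial contents. The leader $\mathcal D$ is a transition system over an alphabet $\Sigma_D$ of reads $\mathsf r_i(v)$, writes $\mathsf w_i(v)$, and internal actions. The contributor $\mathcal C$ has a disjoint alphabet $\Sigma_C$ of the same kind, written with bars. We omit the index $i$ when there is one register.

A *run* interleaves a run of $\mathcal D$ with runs of some finite number of copies of $\mathcal C$. Its trace must be *consistent*: each read returns the current value of its register. A process is *enabled* if it can move given the current register contents. We consider three *modes*. A run is

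- *maximal* if it is infinite, or ends with no process enabled;
- *weakly fair* if it is maximal and, when it is infinite, each process that moves finitely often is disabled infinitely often;
- *strongly fair* if it is maximal and, when it is infinite, each process that moves finitely often is disabled from some point on.

Once a mode is fixed, we call its runs and their traces *admissible*.

## 3 Problem statement and overview of results

An *expansion* of a word over $\Sigma_C\cup\Sigma_D$ replaces each occurrence of a letter of $\Sigma_C$ by a positive number of copies. Following [FMW16], a property is *$\mathcal C$-expanding* if it is closed under expansions. Without this restriction, verification is already undecidable for pushdown processes [DEGM17].

The problem $\mathrm{MC}(k,\ell)$ is the following.

**Input:** A $(\mathcal C,\mathcal D)$-system with any number of registers, where $\mathcal D$ has order $k$ and $\mathcal C$ has order $\ell$, and a $\mathcal C$-expanding property $\mathcal P$, given by a Büchi automaton or an LTL formula.

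**Question:** Does the system have an admissible trace in $\mathcal P$?

*Repeated reachability* is the special case where $\mathcal P$ says that a given leader action $\top$ occurs infinitely often. The next example shows the difficulty that appears at higher orders.

**Example 1.** Let $\mathcal C_0$ be the two-state contributor that repeats $\bar{\mathsf w}(1)\,\bar{\mathsf r}(2)$. Put $\mathit{tick}=\mathsf w(0)\,\mathsf r(1)$ and $\mathit{sep}=\mathsf w(2)$. The leader can execute a sequence from $(\mathit{tick}^*\mathit{sep})^\omega$ with some number of contributors iff its blocks of ticks have bounded length.

Indeed, nobody can read 2 during a block, so each contributor writes 1 at most once in it, while each tick needs its own write. Conversely, let the number of contributors be at least the length of every block. Distinct contributors serve the ticks of a block, the others write 1 just before $\mathit{sep}$, and all read 2 just after it. Every process moves infinitely often, so this run is admissible in all modes.

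An order-2 leader may insist on $\mathit{tick}\,\mathit{sep}\,\mathit{tick}^2\mathit{sep}\,\mathit{tick}^3\cdots$. Every prefix of this sequence can be executed, but the whole sequence cannot.

Our main result is the following classification.

**Theorem 2.** *Let $k\ge1$ and $\ell\ge0$. In each of the three modes, $\mathrm{MC}(k,\ell)$ is*

1. *$k$-EXPTIME-complete if $\ell=0$;*
2. *NEXPTIME-complete if $k=\ell=1$;*
3. *undecidable otherwise.*

The lower bound in item 2 is that of [FMW16]. Item 3 follows from a sharper statement.

**Theorem 3.** *In each mode, repeated reachability with one register is undecidable for $(k,\ell)=(2,1)$ and for $(k,\ell)=(0,2)$.*

Higher-order pushdown systems correspond to safe recursion schemes [KNU02], and collapsible ones to all recursion schemes [HMOS08]. Item 1 does not extend to the larger class.

**Theorem 4.** *In each mode, repeated reachability is undecidable for the contributor $\mathcal C_0$ and leaders given by recursion schemes of order 4.*

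The upper bounds in Theorem 2 rest on a result about a single process. Consider a sequence of *priorities* from $\{0,\dots,d\}$. Its *cost* is the supremum, over all odd $p$, of the number of occurrences of $p$ in a factor containing no priority above $p$.

**Theorem 5.** *Fix $k\ge1$. Consider a pushdown system of order $k$ and size at most $2^n$, where each rule has a priority at most $n$ and some rules are accepting. One can decide in time $\exp_k(\mathrm{poly}(n))$ whether it has a run of finite cost that uses accepting rules infinitely often.*

We prove Theorems 3, 4 and 5 in this order, and then Theorem 2.

## 4 Repeated reachability

In the runs constructed in this section every process moves infinitely often, so the mode plays no role.

### 4.1 Processes of order two

The number of contributors will act as an unknown constant factor in a comparison of two weighted automata. Such comparisons are studied under the name of the big-O problem in [CKMP20].

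*Proof of Theorem 3.* Call a function on words *rational* if it counts the accepting paths of a finite automaton, with parallel transitions allowed. Rational functions are closed under pointwise sum and product.

We start from a classical encoding of Post's correspondence problem. Given two morphisms $\Theta^*\to\{1,2\}^*$, let $u(x)$ and $v(x)$ be the images of $x$, read in base 3. These functions are rational. Put
$$f(x)=2u(x)v(x)+[x\ne\varepsilon],\qquad g(x)=u(x)^2+v(x)^2 .$$
Then $f(x)>g(x)$ iff $x$ is a solution. Extend $f$ and $g$ multiplicatively to words $y=x_1\#\cdots x_m\#$. They remain rational.

Let $\mathcal W$ be a process with two macros, $\mathit{get}$ and $\mathit{put}$. In round $n=0,1,2,\dots$ it guesses $y$, executes $\mathit{get}$ exactly $n\,g(y)$ times, and then executes $\mathit{put}$ exactly $f(y)$ times.

This can be done at order 2. The process keeps $y\diamond^n$ on a 1-stack, and both numbers are rational functions of this word. It enumerates the paths of an automaton depth-first. To try a transition, it records the transition in the top symbol and performs $\mathrm{push}_2$ and $\mathrm{pop}_1$. To backtrack, it performs $\mathrm{pop}_2$. It executes the macro once per accepting path. All other steps are internal.

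If there is no solution, then $f\le g$. So for each $N\ge1$ and each run of $\mathcal W$ there is a constant $c$, accounting for the rounds before round $2N$, such that the numbers of completed macros always satisfy
$$\#\mathit{put}\le c+\#\mathit{get}/(2N). \tag{1}$$
If $x$ is a solution, put $y_j=(x\#)^{m+j}$. For $m$ large enough,
$$f(y_j)\ge(j+1)\,g(y_{j+1})\quad\text{for all }j\ge0. \tag{2}$$

*The case $(2,1)$.* The leader is $\mathcal W$, with $\mathit{put}=\mathsf w(0)\mathsf w(1)$, $\mathit{get}=\mathsf w(2)\mathsf r(3)$ and $\top=\mathsf w(1)$. A contributor has a nonnegative counter, initially 0. He increments it by executing $\bar{\mathsf r}(0)\bar{\mathsf r}(1)$, and decrements it by executing $\bar{\mathsf w}(3)$.

Each get needs its own write of 3, and each increment of a given contributor needs its own write of 1. With at most $N$ contributors this gives $\#\mathit{get}\le N\cdot\#\mathit{put}$. If there is no solution, (1) yields $\#\mathit{put}\le2c$, so $\top$ occurs finitely often.

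If there is a solution, the leader chooses $y_n$ in round $n$. One contributor increments at each put and answers each get, which is possible by (2).

*The case $(0,2)$.* The contributor is $\mathcal W$, with $\mathit{put}=\bar{\mathsf w}(0)\bar{\mathsf w}(1)$ and $\mathit{get}=\bar{\mathsf r}(0)\bar{\mathsf r}(1)$. The leader repeats $\mathsf r(0)\mathsf r(1)$, and $\top=\mathsf r(1)$.

Let $T$ be the total number of puts completed so far. Each process has read 0 followed by 1 at most $T$ times. If there is no solution, summing (1) over the $N$ contributors gives $T\le c'+T/2$ for a constant $c'$. So $\top$ occurs finitely often.

If there is a solution, two contributors take turns. At stage $j$, one of them does the puts of his round $\lfloor j/2\rfloor$, using $y_j$. Meanwhile the other does the gets of his round $\lfloor(j+1)/2\rfloor$, using $y_{j+1}$, and the leader reads along. There are enough puts by (2). ∎

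### 4.2 Recursion schemes

Simple types are built from a ground type $o$ of order 0, with $\mathrm{ord}(\alpha\to\beta)=\max(\mathrm{ord}(\alpha)+1,\mathrm{ord}(\beta))$. A *recursion scheme* is a finite set of typed rules $A\,x_1\cdots x_n\to t$ of ground type, possibly several for each nonterminal $A$. Its order is the largest order of a nonterminal.

The actions of the leader are constants of type $o\to o$, and her states are closed terms of type $o$. From $a\,t$ she moves to $t$ with action $a$. Rewriting the head nonterminal is an internal action.

We go through an auxiliary problem. Fix relation symbols $R_1,\dots,R_m$. A *clause* has the form
$$R_{i_1}(\bar x_1)\Rightarrow\cdots\Rightarrow R_{i_n}(\bar x_n)\Rightarrow\varphi\qquad(n\ge0).$$
All variables in $\bar x_1,\dots,\bar x_n$ are distinct and universally quantified. The conclusion $\varphi$ is a positive Boolean combination of atoms with arguments $0$, $x$ or $x+1$, where $x$ is one of these variables. A *model* of a set of clauses is a set of facts $R_i(\bar n)$ over $\mathbb N$ that satisfies them.

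Clauses can neither test equality nor subtract. The next proof obtains both operations from finiteness, by working with the maximal elements of a relation.

**Lemma 6.** *It is undecidable whether a finite set of clauses has a finite model.*

*Proof.* It is undecidable whether the counters of a deterministic two-counter machine, started in $(c_0,0,0)$, stay bounded. Given a machine, take a binary symbol $V$ and a 4-ary symbol $R_c$ for each instruction label $c$. Below, $p,q,s$ are pairs of variables, with $p=(p_1,p_2)$ and so on.

The initial clauses are $V(0,0)$ and $V(s)\Rightarrow R_{c_0}((0,s_2),(0,s_2))$. All other clauses have the premises $R_c(p,q)$ and $V(s)$. We list their conclusions for the first counter; those for the second are symmetric. For every $c$ we take
$$V(p_1,s_2+1)\ \lor\ V(s_1+1,p_2)\ \lor\ R_c(s,q). \tag{3}$$
If $c$ increments the counter and goes to $c'$, we take
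$$V(p_1+1,0)\ \land\ \big(V(s_1,p_2)\lor R_{c'}((p_1+1,s_2),q)\big). \tag{4}$$
If $c$ goes to $c'$ on zero, and otherwise decrements and goes to $c''$, we take
$$\big[V(p_1,s_2)\land R_{c'}(p,q)\big]\ \lor\ \big[V(0,p_2+1)\land\big(V(p_1,s_2)\lor R_{c''}((s_1,p_2+1),q)\big)\big]. \tag{5}$$

Suppose the counters are bounded by $N$. Let $V=\{(u,v):u+v\le N\}$, and say that $p$ *allows* $i$ if $p_1\le i\le N-p_2$. Let $R_c(p,q)$ hold if $p$ allows $i$ and $q$ allows $j$ for some reachable $(c,i,j)$. The initial clauses hold. For the others, fix such a configuration $(c,i,j)$.

- The three disjuncts of (3) hold when $i<s_1$, $i>s_1$ and $i=s_1$, respectively.
- In (4) we have $i+1\le N$. The two disjuncts hold when $s_1\le i$ and $s_1>i$, respectively.
- In (5) the first bracket holds when $i=0$. When $i>0$ the second holds, by its first alternative if $s_1\ge i$ and by its second if $s_1<i$.

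Conversely, take a finite model. List the componentwise maximal elements of $V$ as $e_i=(a_i,b_i)$, for $0\le i\le N$, with $a_i$ strictly increasing and $b_i$ strictly decreasing. Put $a_{-1}=b_{N+1}=-1$. Every element of $V$ lies below some $e_j$, so
$$u>a_i\ \text{ and }\ v>b_{i+1}\quad\text{imply}\quad(u,v)\notin V\qquad(-1\le i\le N). \tag{6}$$
For $0\le i\le N$, say that $p$ *pins* $i$ if $p_1>a_{i-1}$ and $p_2>b_{i+1}$. If $R_c(p,q)$ holds and $p$ pins $i$, then $R_c(e_i,q)$ holds. Indeed, for $s=e_i$ the first two disjuncts of (3) contradict (6). The same applies to the second counter.

We show by induction that each reachable $(c,i,j)$ satisfies $i,j\le N$ and $R_c(e_i,e_j)$. This holds initially, because $(0,b_0)$ pins 0. For the step take $p=e_i$ and $q=e_j$.

- *Increment.* By (4) and (6) we have $i<N$. For $s=e_{i+1}$, the fact $V(a_{i+1},b_i)$ contradicts (6). So $R_{c'}((a_i+1,b_{i+1}),q)$ holds, and this pair pins $i+1$.
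- *Test with $i=0$.* The fact $V(0,b_0+1)$ contradicts (6), so (5) gives $R_{c'}(e_0,q)$.
- *Test with $i>0$.* For $s=e_{i-1}$, the fact $V(a_i,b_{i-1})$ contradicts (6). So $R_{c''}((a_{i-1},b_i+1),q)$ holds, and this pair pins $i-1$.

Hence the counters are bounded by $N$. ∎

*Proof of Theorem 4.* Given clauses $\psi_1,\dots,\psi_l$, we construct a leader that can execute $\top=\mathit{sep}$ infinitely often iff they have a finite model.

Terms of type $W=o\to o$ are commands, with $U;U'=\lambda z.\,U(U'z)$ and $\mathit{skip}=\lambda z.z$. The number 0 is represented by $\mathit{skip}$, and $x+1$ by $\mathit{tick};x$. If $R_i$ has arity $r$, a *handler* for $R_i$ has type $K_i=W^r\to W$. A *generator* has type $T=K_1\to\cdots\to K_m\to W$, of order 3. Define $\mathit{Step}:T\to T$ by
$$\mathit{Step}\ g\ \kappa_1\cdots\kappa_m=[\![\psi_1]\!];\cdots;[\![\psi_l]\!],$$
where
$$\begin{aligned}
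[\![R_i(\bar t)]\!]&=\kappa_i\,\bar t,\\
[\![\varphi\land\varphi']\!]&=[\![\varphi]\!];[\![\varphi']\!],\\
[\![\varphi\lor\varphi']\!]&=\text{a nondeterministic choice of }[\![\varphi]\!]\text{ or }[\![\varphi']\!],\\
[\![R_i(\bar x)\Rightarrow\psi]\!]&=g\ \kappa_1\cdots\kappa_{i-1}\ \big(\lambda\bar x.\ \kappa_i\,\bar x;[\![\psi]\!]\big)\ \kappa_{i+1}\cdots\kappa_m .
\end{aligned}$$
Let $g_0=\lambda\bar\kappa.\,\mathit{skip}$ and $g_{t+1}=\mathit{Step}\ g_t$. Let $\mathit{print}_i\,x_1\cdots x_r=x_1;\mathit{sep};\cdots;x_r;\mathit{sep}$. The leader starts from $\mathit{Loop}\ g_0$ and has the rule
$$\mathit{Loop}\ g\to\mathit{sep}\,\big(g\ \mathit{print}_1\cdots\mathit{print}_m\ (\mathit{Loop}\,(\mathit{Step}\ g))\big).$$
Replacing abstractions by new nonterminals gives a scheme of order 4. Only $\mathit{Loop}$ is recursive, so each round consists of finitely many steps.

An execution $\iota$ of $g_t$ *emits* $R_i(\bar n)$ if it calls its $i$-th handler on $\bar n$. Let $E(\iota)$ be the set of facts it emits. For $t\ge1$, its *children* are the executions of $g_{t-1}$ started by the occurrences of $g$ in this instance of the body of $\mathit{Step}$. A handler passed to a child always calls the corresponding handler of $\iota$ on the same arguments. So $E(\iota')\subseteq E(\iota)$ for every child $\iota'$.

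Suppose there is a finite model. The leader can keep all emitted facts inside it. Whenever she evaluates a conclusion, its premises have already been emitted. So the conclusion is true in the model, and she chooses true disjuncts. The printed numbers are then bounded, and Example 1 gives the required run.

Conversely, suppose $\mathit{sep}$ occurs infinitely often in some run. By Example 1, only finitely many distinct facts are printed. Take $t$ larger than their number, and start from the execution of $g_t$ made by $\mathit{Loop}$. As long as possible, move to a child that emits a strictly smaller set. This stops after fewer than $t$ moves, at an execution $\iota$ of some $g_{t'}$ with $t'\ge1$, all of whose children emit exactly $E(\iota)$.

We claim that $E(\iota)$ is a model. Take a clause, and facts of $E(\iota)$ matching its premises. The child started for the first premise emits the first fact. Its handler then starts a child for the second premise, which emits the second fact, and so on. Thus the conclusion is evaluated on the chosen tuples, and the facts it emits make it true in $E(\iota)$. Lemma 6 completes the proof. ∎

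A B-automaton has counters that it can increment and reset. It accepts a tree if, for some bound, it has an accepting run whose counters respect this bound [BCCP22].

**Corollary 7.** *There is a one-counter B-automaton for which it is undecidable whether it accepts the tree generated by a given deterministic recursion scheme of order 4.*

*Proof.* In the scheme above, replace nondeterministic choice by a binary tree constructor. The automaton guesses a branch, increments at each tick and resets at each $\mathit{sep}$. It accepts iff the clauses have a finite model. ∎

## 5 Runs of finite cost

We prove Theorem 5 by lowering the order one step at a time. Each step produces a game in which several sequences of priorities must have bounded cost simultaneously. We first show how to turn them into a single sequence.

### 5.1 Threads

A *thread automaton* is a finite nondeterministic automaton with priorities on its transitions. A *thread* on $w$ is a path, starting in any state, labelled by a finite or infinite factor of $w$. An infinite word is *good* if on each of its infinite threads the highest priority occurring infinitely often is even. Parity automata also carry priorities on transitions, and use the same convention.

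The next lemma is a form of the correspondence of [CF16].

**Lemma 8.** *Let $\mathcal N$ be a thread automaton, and $\mathcal M$ a complete deterministic parity automaton accepting exactly its good words. For every set $W$ of words, the threads on words of $W$ have bounded cost iff the runs of $\mathcal M$ on words of $W$ have bounded cost.*

*Proof.* The *profile* of a nonempty finite word $v$ is the set of triples $(s,p,s')$ such that $\mathcal N$ or $\mathcal M$ has a path on $v$ from $s$ to $s'$ with highest priority $p$. Profiles form a finite semigroup.

Fix $n\ge2$. Let $\theta$ be a thread on $w$, or the run of $\mathcal M$ on $w$, whose cost is sufficiently large in terms of $n$, $\mathcal N$ and $\mathcal M$. Take a factor of $\theta$ with many occurrences of an odd $p$ and nothing higher. Among the positions just before these occurrences, keep many that agree on the state of $\theta$ and on the state of $\mathcal M$. Ramsey's theorem gives $w=uv_1\cdots v_nu'$ such that:

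- all $v_i$ have the same idempotent profile;
- $\mathcal M$ loops at the same state on each $v_i$;
- $\theta$ loops on each $v_i$ with highest priority $p$.

In either case for $\theta$, the word $uv_1^\omega$ is not good. Hence the loop of $\mathcal M$ on $v_1$ has odd highest priority. Also, $\mathcal N$ has a loop with odd highest priority on some power of $v_1$. This power has the same profile as every $v_i$, so both loops exist on every $v_i$. Therefore both the run of $\mathcal M$ on $w$ and some thread on $w$ have cost at least $n$. ∎

If $\mathcal N$ has $s$ states and priorities up to $d\ge1$, the words that are not good are accepted by a Büchi automaton with $O(sd)$ states. A Büchi automaton with $n$ states has an equivalent deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities [Pit07]. So we can compute $\mathcal M$ with $2^{\mathrm{poly}(s,d)}$ states and $O(sd)$ priorities.

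### 5.2 Lowering the order

A *weight* consists of a priority and an acceptance bit. The product of weights is their componentwise maximum, and the weight of a sequence of moves is the product of their weights.

A *cost game* of order $k$ is a pushdown system of order $k$ with weighted rules, whose control states are divided between Eve and Adam. Each rule performs one operation; longer rules are split using the weight $(0,0)$. A player with no rule for the current head loses. Eve also loses if an undefined pop is attempted.

A strategy of Eve is *$B$-winning* if she loses no finite play, every infinite play has infinitely many accepting moves, and all plays have cost at most $B$. She *wins* if she has a $B$-winning strategy for some $B$.

**Lemma 9.** *Let $\mathcal G$ be a cost game of order $k\ge1$ and size $N$, with priorities up to $d\le N$. One can construct a cost game of order $k-1$ that Eve wins iff she wins $\mathcal G$. It has size $2^{\mathrm{poly}(N)}$ and $\mathrm{poly}(N)$ priorities. If all states of $\mathcal G$ belong to Eve, it has size $\mathrm{poly}(N)\,2^{\mathrm{poly}(d)}$ and $\mathrm{poly}(d)$ priorities. The construction takes time polynomial in these size bounds.*

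*Proof.* A *call* is a move $\mathrm{push}_k$, a *return* is a move $\mathrm{pop}_k$, and other moves are *local*. An *exit* is a factor of a play that ends with the return removing the $(k-1)$-stack that was on top at its start. Every exit has exactly one of the forms
$$\mathit{return},\qquad\mathit{local}\cdot u,\qquad\mathit{call}\cdot u_0\cdot u_1, \tag{7}$$
where $u,u_0,u_1$ are exits, called its *sub-exits*.

The *outcome* of an exit is the pair of its last control state and its weight. For an outcome $e=(r,\mu)$ and a weight $\lambda$, put $\lambda e=(r,\lambda\mu)$, and let $\mathrm{pr}(e)$ be the priority in $\mu$. A *claim* is a set of outcomes.

**The game $\mathcal G'$.** Positions are triples $(q,Z,s)$ of a control state, a claim and a $(k-1)$-stack. The initial claim is empty. In each *round*, the owner of $q$ selects a rule of $\mathcal G$ for the current head, say with target $q'$ and weight $\lambda$. The round has a weight and a set of edges between outcomes, as follows.

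- *Return.* The play ends, and Eve wins iff $(q',\lambda)\in Z$.
- *Local move $op$.* Eve picks a claim $Z'$ with $\lambda Z'\subseteq Z$, and the play goes to $(q',Z',op(s))$. The weight is $\lambda$. The edges are $\lambda e\xrightarrow{0}e$ for $e\in Z'$.
- *Call.* Eve picks a claim $Z_0$ and, for each $c=(r,\mu)\in Z_0$, a claim $Z_c$ with $\lambda\mu Z_c\subseteq Z$. Adam then has two options.
  - He can *enter*, going to $(q',Z_0,s)$. The weight is $\lambda$. The edges are $\lambda\mu e\xrightarrow{\mathrm{pr}(e)}c$ for all $c=(r,\mu)\in Z_0$ and $e\in Z_c$.
  - He can *skip* with some $c=(r,\mu)\in Z_0$, going to $(r,Z_c,s)$. The weight is $\lambda\mu$. The edges are $\lambda\mu e\xrightarrow{0}e$ for $e\in Z_c$.

The edges define a thread automaton that reads rounds. We add a state $*$, which loops on each round with the priority of the round's weight. The thread at $*$ measures the cost incurred so far. The other threads measure the cost still to be paid when pending calls return.

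Stuck players and undefined pops are treated as in $\mathcal G$. Eve wins $\mathcal G'$ if she has a strategy under which she loses no finite play, infinite plays have infinitely many accepting rounds, and the costs of all threads have a common bound.

**From $\mathcal G$ to $\mathcal G'$.** Let $\sigma$ be $B$-winning. For a finite play $\rho$ consistent with $\sigma$, let $\|\rho\|$ be the vector that records, for each odd $p$, the number of occurrences of $p$ since the last higher priority. Its entries are at most $B$.

Order such vectors lexicographically, highest priority first. Write $\ge_p$ for the comparison restricted to components at least $p$. If $u$ has highest priority $p$, then
$$\|\rho u\|\ge_p\|\rho\|,\quad\text{strictly if $p$ is odd.} \tag{8}$$

Let $\mathrm{Out}(\rho)$ be the set of outcomes of exits $u$ such that $\rho u$ is consistent with $\sigma$. For $e\in\mathrm{Out}(\rho)$, let $\mathrm{val}(\rho,e)$ be the largest $\|\rho u\|$ among such exits with outcome $e$.

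At position $(q,Z,s)$, Eve maintains a play $\rho$ that ends in state $q$ with $s$ on top and satisfies $Z=\mathrm{Out}(\rho)$. She starts with the empty play and selects rules according to $\sigma$. After a local move she extends $\rho$ by this move.

At a call, let $\rho_0$ be $\rho$ extended by the call, and let $Z_0=\mathrm{Out}(\rho_0)$. For each $c\in Z_0$ she takes an exit $u_c$ *attaining* $\mathrm{val}(\rho_0,c)$, and declares $Z_c=\mathrm{Out}(\rho_0u_c)$. She continues with $\rho_0$ if Adam enters, and with $\rho_0u_c$ if he skips with $c$.

These choices are legal, and Eve loses no finite play. The weights of the rounds are the weights of consecutive factors of a play consistent with $\sigma$. So the acceptance condition holds, and the thread at $*$ has cost at most $B$.

Now let $e\xrightarrow{p}e'$ be an edge of a round that changes $\rho$ into $\rho'$. We claim that
$$\mathrm{val}(\rho,e)\ge_p\mathrm{val}(\rho',e'),\quad\text{strictly if $p$ is odd.}$$
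For local and skipping rounds $p=0$, and every exit after $\rho'$ with outcome $e'$ completes an exit after $\rho$ with outcome $e$. For an entering round $e'=c$. There is then an exit $u_1$ after $\rho_0u_c$, with highest priority $p$, such that $\mathit{call}\cdot u_c\cdot u_1$ has outcome $e$. By (8),
$$\mathrm{val}(\rho,e)\ge\|\rho_0u_cu_1\|\ge_p\|\rho_0u_c\|=\mathrm{val}(\rho_0,c),$$
strictly if $p$ is odd. This proves the claim.

On a factor of a thread with priorities at most an odd $p$, the value never increases with respect to $\ge_p$, and it drops at each occurrence of $p$. So these threads have cost at most $(B+1)^d$.

**From $\mathcal G'$ to $\mathcal G$.** Let $\sigma'$ be winning, with threads of cost at most $B$. To each moment $i$ of a play of $\mathcal G$, Eve associates a play $\pi_i$ consistent with $\sigma'$, which ends in the current state and top $(k-1)$-stack. She selects rules as $\sigma'$ does after $\pi_i$.

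A local move extends $\pi_i$ by a local round, and a call extends it by an entering round. After a return matching the call made at moment $j$, she goes back to $\pi_j$. She extends it using the same rule and the same claims as before, but lets Adam skip with the outcome of the exit just completed.

This skip is legal. By induction on (7), the outcome of an exit starting at moment $i$ belongs to the last claim of $\pi_i$. The base case holds because $\sigma'$ is winning, and the other cases follow from the inclusions between claims. Since the initial claim is empty, the same induction shows that no attempt is made to pop the bottom $(k-1)$-stack. So Eve loses no finite play.

An infinite play splits into local moves, unmatched calls, and factors $\mathit{call}\cdot\mathit{exit}$. Their weights are those of the rounds of one play consistent with $\sigma'$. So the acceptance condition holds.

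It remains to bound the cost. Passing from an exit to a sub-exit extends the play associated with its start by one round, and an edge of this round joins the two outcomes. The part dropped on the left has the weight of the round. A part is dropped on the right only in an entering round, and its highest priority is then the priority of the edge.

Fix an odd $p$, and consider first an exit with priorities at most $p$. Along a descending chain of sub-exits, at most $B$ left parts and at most $B$ right parts contain $p$, by the bound on threads. Always descend to a sub-exit with the most occurrences of $p$. Their number changes in at most $2B$ steps, each time from $n$ to some $n'$ with $n+1\le2(n'+1)$. It ends at 0 or 1. So the exit has fewer than $2^{2B+1}$ occurrences of $p$.

Now let $v$ be any finite factor with priorities at most $p$. Cut it after each return whose matching call lies outside $v$. This gives $v=v_1\cdots v_mv'$, where the $v_i$ are exits.

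If $m\ge2$, consider the chain descending from the exit of the form $\mathit{call}\cdot u_0\cdot v_m$ to $v_1$. The parts it drops on the right are exactly $v_m,\dots,v_2$. Its edges therefore form a thread with priorities at most $p$, and at most $B$ of these parts contain $p$.

The word $v'$ splits into local moves, calls unmatched in $v'$, and factors $\mathit{call}\cdot\mathit{exit}$. These correspond to consecutive rounds, so at most $B$ of them contain $p$. Altogether, $v$ has at most $(2B+1)\,2^{2B+1}$ occurrences of $p$.

**The resulting cost game.** Take the product of $\mathcal G'$ with a deterministic parity automaton for the good words of its thread automaton. Use the priorities of this automaton and the acceptance bits of the rounds. Choices inside a round are made in intermediate control states, with weight $(0,0)$. Lemma 8, applied to the set of plays consistent with a strategy, shows that Eve wins this cost game iff she wins $\mathcal G'$. There are polynomially many outcomes, which gives the general size bound.

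If all states belong to Eve, each set $\mathrm{Out}(\rho)$ has at most one element. We may then allow only claims of size at most one, and $\mathcal G'$ has polynomial size. Edges of consecutive rounds now automatically share their endpoint. So all outcomes can be merged into one state of the thread automaton, which is left with two states. This gives the second bound. ∎

### 5.3 Final step

*Proof of Theorem 5.* View the system as a cost game in which all states belong to Eve. One application of Lemma 9 gives size $2^{\mathrm{poly}(n)}$ and $\mathrm{poly}(n)$ priorities. After $k-1$ further applications we have a finite game of size $N=\exp_k(\mathrm{poly}(n))$, with $d=\exp_{k-1}(\mathrm{poly}(n))$ priorities.

Replace the cost requirement in this game by the parity condition. Together with the acceptance condition, this is a Streett condition with $O(d)$ pairs. Such games can be solved in time $(Nd)^{O(d)}$ and have finite-memory winning strategies [GTW02]. This time is $\exp_k(\mathrm{poly}(n))$.

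The replacement does not change the winner. Finite cost implies the parity condition. Conversely, the finite graph of a finite-memory winning strategy has no reachable cycle with odd highest priority, so its size bounds the cost. ∎

## 6 Regular $\mathcal C$-expanding properties

We now reduce the decidable cases of Theorem 2 to Theorem 5. Fix a mode.

### 6.1 Covers

For a consistent word $\tau$, let $\mathrm{Stop}(\tau)$ be the set of heads in which a process may stay forever. For finite $\tau$, these are the heads disabled by the final register contents. For infinite $\tau$ they are, in the three modes respectively, all heads, those disabled after infinitely many prefixes, and those disabled after all but finitely many prefixes. A run with trace $\tau$ is admissible iff each process moves infinitely often or ends with a head in $\mathrm{Stop}(\tau)$.

For a set $F$ of heads, let $L^{\mathrm{fin}}_F$ be the set of traces of finite runs of $\mathcal C$ ending with a head in $F$. Let $L_F$ consist of these and all infinite traces of $\mathcal C$.

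A word $w$ is *covered* by a language $L$ if finitely many embeddings of words of $L$ together hit all its positions. It is *locally covered* by $L$ if each position is hit by some such embedding. The two notions differ only for infinite words.

**Lemma 10.** *The system has an admissible trace in $\mathcal P$ iff there is a consistent $\tau\in\mathcal P$ such that:*

1. *$\tau|_{\Sigma_D}$ labels a run of $\mathcal D$ that is infinite or ends with a head in $\mathrm{Stop}(\tau)$;*
2. *$\tau|_{\Sigma_C}$ is covered by $L_{\mathrm{Stop}(\tau)}$.*

*Proof.* An admissible trace satisfies both conditions. Conversely, take one contributor for each embedding. At each contributor position of $\tau$, let all those whose embeddings hit it perform the action in turn. Repeating an action immediately is consistent and leaves the registers unchanged. So we obtain a run whose trace $\tau'$ is an expansion of $\tau$. Then $\tau'\in\mathcal P$ and $\mathrm{Stop}(\tau')=\mathrm{Stop}(\tau)$. ∎

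### 6.2 Local covers

From now on $\ell\le1$. The next two lemmas adapt the pumping argument of [EGM16, DEGM17] and the set semantics of [FMW16].

**Lemma 11.** *One can compute in exponential time a finite automaton $\mathcal A_F$ with $L(\mathcal A_F)\subseteq L^{\mathrm{fin}}_F$, such that each word of $L^{\mathrm{fin}}_F$ has a subword in $L(\mathcal A_F)$ and is locally covered by $L(\mathcal A_F)$. For $\ell=0$ its size is polynomial.*

*Proof.* For $\ell=0$ take $\mathcal C$ itself. Otherwise take a grammar in Chomsky normal form for $L^{\mathrm{fin}}_F\setminus\{\varepsilon\}$, with a polynomial number $n$ of nonterminals. The automaton simulates leftmost derivations with at most $2n$ pending nonterminals. It accepts $\varepsilon$ if $\varepsilon\in L^{\mathrm{fin}}_F$.

Given a derivation tree and a leaf, mark the ancestors of this leaf. Suppose two nodes on a branch carry the same nonterminal and are both marked or both unmarked. Replace the upper subtree by the lower one. This yields a subword and keeps the chosen leaf. When no replacement is possible, each branch has at most $2n$ nonterminals, so the word is accepted. ∎

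**Lemma 12.** *Let $\mathcal A$ be a finite automaton with state set $S$, and let $I\subseteq\Sigma_C$. For each set $K$ of pairs of subsets of $S$, one can construct a Büchi automaton $\mathcal B(\mathcal A,I,K)$ with state set $K$ so that the following holds. A word $w$ with $\mathrm{Inf}(w)=I$ is locally covered by $L(\mathcal A)$ iff it is accepted by $\mathcal B(\mathcal A,I,K)$ for some $K$ with $|K|\le2|S|+1$.*

*Proof.* Let $V_\infty$ be the set of states from which a final state is reachable by a word over $I$. There is a transition $(U,V)\xrightarrow{a}(U',V')$ when
$$U'=U\cup\mathrm{post}_a(U),\qquad V=V'\cup\mathrm{pre}_a(V'),\qquad\mathrm{post}_a(U)\cap V'\ne\emptyset .$$
A pair is initial if $U$ is the set of initial states. It is accepting, for both finite and infinite words, if $V=V_\infty$.

For $w=a_1a_2\cdots$, let $U_i$ be the set of states reachable by a subword of $a_1\cdots a_i$. Let $V_i$ be the set of states from which a finite subword of $a_{i+1}a_{i+2}\cdots$ leads to a final state. The sets $U_i$ increase and the sets $V_i$ decrease to $V_\infty$, so there are at most $2|S|+1$ distinct pairs. If $w$ is locally covered, these pairs form an accepting run.

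Conversely, in any accepting run the $i$-th first component is $U_i$. The second is contained in $V_i$, by backward induction from a later accepting pair. The third condition on transitions then gives an embedding hitting any chosen position. ∎

### 6.3 Loops and bounded words

A *loop* at a head $h$ is the nonempty label of a run of $\mathcal C$ from $h$, with a one-symbol stack, to a configuration with head $h$. If a trace $x$ leads to head $h$ and $y$ is a loop at $h$, then $xy^\omega$ is a trace. Let $F[I]$ consist of $F$ and the heads that have a loop over $I$.

For a set $H$ of heads and $X\subseteq\Sigma_C$, let $\mathrm{core}_H(X)$ be the set of letters occurring in loops over $X$ at heads in $H$. This set is monotone in $X$. Both $F[I]$ and $\mathrm{core}_H(X)$ are computable in polynomial time by pushdown reachability.

**Definition 13.** Let $w$ be a word over $\Sigma_C$, and $I=\mathrm{Inf}(w)$.

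- The pair $(F,H)$ *supports* $w$ if $w$ is locally covered by $L^{\mathrm{fin}}_{F[I]}$ and has a subword in $L^{\mathrm{fin}}_{\{h\}}$ for each $h\in H$.
- The word $w$ is *$H$-bounded* if there is $B$ such that, for all $X$ and all $a\in X\setminus\mathrm{core}_H(X)$, every factor of $w$ over $X$ has fewer than $B$ occurrences of $a$.

**Lemma 14.** *Let $I=\mathrm{Inf}(w)$.*

1. *If $(F,H)$ supports $w$ and $w$ is $H$-bounded, then $w$ is covered by $L_F$.*
2. *If $w$ is covered by $L_F$, then there is $H$ such that $(F,H)$ supports $w$ and $\mathrm{core}_H(I)=I$. If $\ell=0$, then $w$ is moreover $H$-bounded.*

*Proof.* (1) An embedded word of $L^{\mathrm{fin}}_{F[I]}$ either belongs to $L_F$, or can be extended inside $w$ by iterating a loop over $I$. So any single position can be hit by a word of $L_F$. We may therefore assume that $w$ is infinite, and it suffices to hit all but finitely many positions.

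For each $X\subseteq I$ and $a\in\mathrm{core}_H(X)$, rotate a suitable loop to obtain a trace $x_{X,a}(z_{X,a})^\omega$, where $z_{X,a}\in aX^*$ and $x_{X,a}$ is a subword of $w$. Let $b$ bound the lengths of the words $z_{X,a}$, and put $M=b\,2^{|I|}$. Choose a position $i_0$ such that all $x_{X,a}$ embed before it and only letters of $I$ occur after it.

Let position $i>i_0$ carry the $j$-th occurrence of a letter $a$. The factor after $i$, up to the $(j+MB)$-th occurrence of $a$, splits into $M$ blocks with $B$ occurrences of $a$ each. At least $b$ blocks have the same set of letters $X$, and $a\in\mathrm{core}_H(X)$ by boundedness. So $z_{X,a}$ has an embedding that starts at $i$ and ends no later than the $(j+MB)$-th occurrence of $a$. Assign this embedding to the class $(X,\ a,\ j\bmod(MB+1))$.

The embeddings in one class occupy disjoint intervals. Precede them by $x_{X,a}$. If there are only finitely many, add further copies of $z_{X,a}$, which is possible since $X\subseteq I$. Each of the finitely many classes thus yields an embedding of an infinite trace. Together they hit all positions after $i_0$.

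(2) Fix runs of $\mathcal C$ for the covering words, and let $H$ be the set of heads occurring in them. An infinite run has infinitely many moments such that the stack is never lower afterwards. Infinitely many of these moments have the same head, and the label between two of them is a loop. Sufficiently late loops are over $I$, and can be chosen to contain any letter that the run executes infinitely often.

So each infinite covering word has arbitrarily long prefixes in $L^{\mathrm{fin}}_{F[I]}$, and $(F,H)$ supports $w$. Each letter of $I$ is executed infinitely often by one of the runs, so $\mathrm{core}_H(I)=I$.

Finally, let $\ell=0$ and let $n$ be the number of runs. Suppose a factor over $X$ has more than $n|H|$ occurrences of $a$. Then some run executes $a$ twice from the same head inside this factor. This gives a loop over $X$ containing $a$, so $a\in\mathrm{core}_H(X)$. ∎

### 6.4 The algorithm

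A *parameter* is a tuple $(F,H,I,K)$, where $F$ and $H$ are sets of heads of $\mathcal C$, $I\subseteq\Sigma_C$, and $K$ is a set of pairs of the size allowed by Lemma 12 for $\mathcal A_{F[I]}$.

For each parameter we build a pushdown system $\mathcal E$ of order $k$ with a Büchi condition. It reads a word $\tau$ and simulates $\mathcal D$ on $\tau|_{\Sigma_D}$. Writing $w=\tau|_{\Sigma_C}$, it checks that:

- $\tau$ is consistent and belongs to $\mathcal P$;
- $F\subseteq\mathrm{Stop}(\tau)$, and the run of $\mathcal D$ is infinite or ends with a head in $\mathrm{Stop}(\tau)$;
- $\mathrm{Inf}(w)=I$, and $\mathcal B(\mathcal A_{F[I]},I,K)$ accepts $w$;
- for each $h\in H$, some subword of $w$ is accepted by $\mathcal A_{\{h\}}$.

Finite words are padded with a dummy letter. The register contents are kept in the control state. The checks need polynomially many Büchi automata of at most exponential size, also when $\mathcal P$ is an LTL formula. So $\mathcal E$ has exponential size.

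To define priorities, consider the thread automaton with states $(X,a)$, for $a\in X\setminus\mathrm{core}_H(X)$. The state $(X,a)$ loops on every letter of $X$, with priority 1 on $a$ and priority 0 otherwise. Its threads on $w$ have bounded cost iff $w$ is $H$-bounded.

By monotonicity of $\mathrm{core}_H$, an infinite word $w$ is good iff $\mathrm{core}_H(\mathrm{Inf}(w))=\mathrm{Inf}(w)$. This is a Muller condition on letters. The latest appearance record [GTW02] gives a deterministic parity automaton for it with $2^{O(|\Sigma_C|\log|\Sigma_C|)}$ states and $O(|\Sigma_C|)$ priorities.

We let $\mathcal E$ run this automaton on $w$ and use its priorities. All other moves get priority 0. By Lemma 8, a run of $\mathcal E$ has finite cost iff $w$ is $H$-bounded.

**Lemma 15.** *Suppose $\ell=0$ or $k=\ell=1$. The system has an admissible trace in $\mathcal P$ iff, for some parameter, $\mathcal E$ has an accepting run of finite cost.*

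*Proof.* Given such a run, $(F,H)$ supports $w$ by Lemmas 11 and 12, and $w$ is $H$-bounded. Lemma 14(1) and Lemma 10 give an admissible trace in $\mathcal P$.

Conversely, take $\tau$ from Lemma 10. Let $F$ be the set of contributor heads in $\mathrm{Stop}(\tau)$, let $I=\mathrm{Inf}(w)$, and take $H$ from Lemma 14(2). By Lemmas 11 and 12, there is $K$ for which $\mathcal E$ accepts $\tau$. If $\ell=0$, then $w$ is $H$-bounded and we are done.

If $k=1$, then $\mathcal E$ is an ordinary Büchi pushdown automaton with a nonempty language. So it accepts an ultimately periodic word. The projection $w'$ of this word on $\Sigma_C$ is finite or ultimately periodic, and $\mathrm{Inf}(w')=I$. If a factor of $w'$ over $X$ has sufficiently many occurrences of $a$, then $a\in I\subseteq X$. Hence $a\in\mathrm{core}_H(I)\subseteq\mathrm{core}_H(X)$, and $w'$ is $H$-bounded. ∎

*Proof of Theorem 2.* Each $\mathcal E$ has exponential size and polynomially many priorities. By Theorem 5 it can be tested in $k$-fold exponential time. If $\ell=0$, there are exponentially many parameters and we try them all. If $k=\ell=1$, a parameter has exponential size and we guess it. Lemma 15 gives both upper bounds.

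For the lower bound in item 1 we use Engelfriet's theorem [Eng91]: nondeterministic order-$k$ pushdown automata with a two-way input and a work tape of polynomial length accept exactly the languages in $k$-EXPTIME. The leader simulates such an automaton on a given input, with one register per tape cell. On acceptance she executes $\top$ and stops. The contributor has no rules, and $\mathcal P$ says that $\top$ occurs.

For item 2, NEXPTIME-hardness is proved in [FMW16, Section 6] already for finite maximal traces. These are admissible in every mode. Item 3 follows from Theorem 3. ∎

## 7 Conclusion

We have classified the verification of regular $\mathcal C$-expanding properties for higher-order pushdown leaders and contributors of all orders. The pushdown case of [FMW16] keeps its complexity under fairness and with unboundedly many registers, and it becomes undecidable if either order is raised. With finite-state contributors, the leader can have any order as long as the collapse operation is excluded.

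Two finer questions are not settled here. We do not determine whether order 4 is the least possible in Theorem 4. Also, our $k$-EXPTIME lower bound uses many registers. With one register it still holds for LTL, since it holds for a single process [HT10]. For one register, properties given by Büchi automata and $k\ge2$, we have no matching lower bound.
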